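\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\Z{\mathcal{Z}}
\def\ZK{\Z_\K}
\def\OZK{\Omega\ZK}
\def\DJ{\mathrm{DJ}}
\def\SK{(S^2)^\K}
\def\k{\mathbf{k}}
\def\H{\widetilde{H}}
\def\Csf{C^{\mathrm{sf}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Anick's conjecture for moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
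Stanton and Vylegzhanin proved that the loop space of any moment-angle complex becomes a product of loops on spheres once finitely many primes are inverted. We give a short proof which uses only classical homotopy theory and a change of basis in a tensor algebra. It also inverts fewer primes. For a complex on $m$ vertices, it suffices to invert the primes less than $m$ and the torsion primes of the loop homology, and the latter are at most $m^{m^m}$.
\end{abstract}
\maketitle

\section{Introduction}

Anick \cite{An92} conjectured that, at almost every prime, the loop space of a simply connected finite $CW$-complex is a product of spheres, loops on spheres and certain torsion spaces of Cohen, Moore and Neisendorfer. Such a decomposition expresses the local homotopy groups of the complex through those of a few standard spaces. This paper concerns the case of moment-angle complexes, where the torsion spaces are not needed.

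We begin with notation. Throughout, $\K$ is a simplicial complex on $[m]=\{1,\dots,m\}$, $m\geq1$, which contains every singleton. For a pointed $CW$-pair $(X,A)$, the \emph{polyhedral product} is
\[(X,A)^\K=\bigl\{(z_1,\dots,z_m)\in X^m:\{i:z_i\notin A\}\in\K\bigr\}.\]
We use three of these spaces: the \emph{moment-angle complex} $\ZK=(D^2,S^1)^\K$, the \emph{Davis--Januszkiewicz space} $\DJ(\K)=(\CC P^\infty,\ast)^\K$, and its subspace $\SK=(\CC P^1,\ast)^\K$. We write $\tau(X)$ for the set of primes $p$ such that $H_*(X;\ZZ)$ has $p$-torsion. Following \cite{SV25}, $\prod\mathcal{P}$ is the class of spaces with the homotopy type of a finite type product of odd spheres and spaces $\Omega S^n$, where $n\geq3$ and $n\neq4,8$.

Integral decompositions of $\OZK$ were obtained for flag complexes by Panov and Theriault \cite{PT19}, and for their skeleta by Stanton \cite{St24}. The general case is due to Stanton and Vylegzhanin \cite[Theorems 1.1 and 3.21]{SV25}. They showed that $\OZK$ and $\Omega\DJ(\K)$ lie in $\prod\mathcal P$ away from $\tau(\OZK)\cup\{p:p<2m\}$, and that these primes are at most $2^{m2^{2^m}}$. We reprove their theorem in a somewhat stronger form.

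\begin{theorem}
\label{thm:main}
Let $\K$ be a simplicial complex on $[m]$, and let $P=\tau(\OZK)\cup\{\text{primes }p<m\}$.
\begin{enumerate}
\item Every prime in $P$ is at most $m^{m^m}$.
\item Localised away from $P$, there are integers $D_n\geq0$ and homotopy equivalences
\[\OZK\simeq\prod_{n\geq3}(\Omega S^n)^{\times D_n},\qquad \Omega\DJ(\K)\simeq(S^1)^m\times\prod_{n\geq3}(\Omega S^n)^{\times D_n}.\]
In particular, both spaces lie in $\prod\mathcal{P}$, so Anick's conjecture holds for $\ZK$ and $\DJ(\K)$.
\end{enumerate}
\end{theorem}

Since $m\leq2^m$ and $m^m\leq2^{2^m}$, part (1) implies the bound of \cite{SV25}.

The proof in \cite{SV25}, which is the only earlier one we know, rests on four substantial inputs. We keep its plan of bounding the degrees of the generators of loop homology and then realising classes by spheres, but we use none of the four.
\begin{itemize}
\item The degree bound is deduced there from a theorem of Backelin and Roos on double Ext-algebras \cite{BR86}. Here it comes from a unitriangular change of basis in a cobar construction (Proposition~\ref{prp:generation}).
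\item Finiteness of $\tau(\OZK)$ is deduced there from the work of Backelin and Berglund on Poincar\'e series of monomial rings \cite{Ba82,Be06}. Here it is a consequence of the same change of basis: if the generators of the mod-$p$ loop homology lift to integral classes, then every class does (Proposition~\ref{prp:torsion}).
\item Spherical generators are supplied there by Anick's $R$-local Milnor--Moore theorem \cite{An89}. We only ask that classes become spherical after one suspension. This property is preserved by products, and in low degrees it follows from Serre's bound on the first $p$-torsion in the homotopy groups of spheres (Proposition~\ref{prp:spherical}).
\item The last step there is a local form of Stanton's theorem that $\prod\mathcal{P}$ is closed under retracts \cite{St24}. We instead apply the Hilton--Milnor theorem to each factor of an elementary splitting of $\OZK$ (Lemma~\ref{lem:deletion}).
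\end{itemize}

Section~\ref{sec:spherical} gives a criterion for the homology of a suspended loop space to be spherical at a prime $p$. Section~\ref{sec:MAC} verifies the criterion for $\DJ(\K)$ and proves Theorem~\ref{thm:main}. The sources of the individual ideas are indicated where they are used.

\subsection*{AI Declaration}
The arguments and the text of this paper were produced by an AI model.

\section{Spherical classes in suspended loop spaces}
\label{sec:spherical}

Homology is integral unless coefficients are shown. A homology class is \emph{spherical} if it is in the image of the Hurewicz homomorphism, and $\sigma:\H_n(G)\to\H_{n+1}(\Sigma G)$ denotes the suspension isomorphism.

\subsection{Classes of low degree}
We require two classical facts.
\begin{enumerate}
\item[(F1)] A simply connected suspension is rationally a wedge of spheres \cite[Theorem 24.5]{FHT01}. Hence its Hurewicz homomorphism is rationally onto.
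\item[(F2)] If $W$ is a finite wedge of simply connected spheres, then $\pi_j(W)$ has no $p$-torsion for $j<2p$. Indeed, $\pi_j(W)$ is a direct sum of groups $\pi_j(S^k)$ with $k\geq2$ \cite{Hi55}. For $k\geq3$ these have no $p$-torsion when $j<k+2p-3$ \cite{Se53}, and $\pi_j(S^2)\cong\pi_j(S^3)$ for $j\geq3$.
\end{enumerate}
The following is a truncated version of a lemma of Huang and Theriault \cite[Lemma 5.1]{HT21}.

\begin{lemma}
\label{lem:low}
Let $Y$ be a simply connected suspension of finite type, and let $p\notin\tau(Y)$ be a prime. Then the Hurewicz homomorphism $\pi_n(Y)\to\H_n(Y)$ is $p$-locally onto for $n\leq2p$.
\end{lemma}
\begin{proof}
Localise at $p$, so that $H_*(Y)$ is free over $\ZZ_{(p)}$. The case $n\leq2$ is the Hurewicz theorem. Let $3\leq n\leq2p$, and assume the statement in degrees less than $n$. Representing a basis of $\H_{<n}(Y)$ by spheres gives a map $W\to Y$ which is an isomorphism on $H_{<n}$, where $W$ is a finite wedge of simply connected spheres of dimension less than $n$. Regard this map as an inclusion. Then $H_{<n}(Y,W)=0$, so the relative Hurewicz theorem gives
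\[H_n(Y)\cong H_n(Y,W)\cong\pi_n(Y,W).\]
The homotopy sequence of the pair therefore contains an exact sequence
\[\pi_n(Y)\longrightarrow H_n(Y)\longrightarrow\pi_{n-1}(W),\]
whose first map is the Hurewicz homomorphism. Its cokernel is a torsion group by (F1), and embeds in $\pi_{n-1}(W)$, which is torsion free by (F2). Hence the cokernel is zero.
\end{proof}

\subsection{Products of classes}
The next lemma uses the familiar device of moving a suspension coordinate from one smash factor to the other.

\begin{lemma}
\label{lem:products}
Let $G$ be a connected loop space, and let $x\in\H_a(G)$ and $y\in\H_b(G)$. If $\sigma x$ and $\sigma y$ are spherical, then so is $\sigma(xy)$.
\end{lemma}
\begin{proof}
Let $f:S^{a+1}\to\Sigma G$ and $g:S^{b+1}\to\Sigma G$ represent $\sigma x$ and $\sigma y$. The composite
\[S^{a+1}\wedge S^b\xrightarrow{f\wedge1}\Sigma G\wedge S^b\cong G\wedge S^{b+1}\xrightarrow{1\wedge g}G\wedge\Sigma G\cong\Sigma(G\wedge G)\]
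represents $\pm\sigma(x\wedge y)$. The two projections and the quotient map give a homotopy equivalence $\Sigma(G\times G)\simeq\Sigma G\vee\Sigma G\vee\Sigma(G\wedge G)$. Both projections annihilate $x\times y$, so $\sigma(x\times y)$ corresponds to $\sigma(x\wedge y)$ and is spherical. Now apply the suspension of the multiplication $G\times G\to G$.
\end{proof}

\subsection{A criterion at one prime}
The following result takes the place of the Hilton--Serre--Baues theorem, as used in \cite{An92} and \cite[Section 2]{SV25}.

\begin{proposition}
\label{prp:spherical}
Let $X$ be a simply connected space of finite type, and let $p\notin\tau(\Omega X)$ be a prime. Suppose that the algebra $H_*(\Omega X;\FF_p)$ is generated in degrees less than $2p$. Then the Hurewicz homomorphism of $\Sigma\Omega X$ is $p$-locally onto in all positive degrees.
\end{proposition}
\begin{proof}
Let $A\subseteq H_*(\Omega X)$ be the graded subgroup spanned by $1$ and the reduced classes with spherical suspension. It is a subring by Lemma~\ref{lem:products}. The ring homomorphism
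\[A\longrightarrow H_*(\Omega X)\otimes\FF_p=H_*(\Omega X;\FF_p)\]
is onto in degrees less than $2p$ by Lemma~\ref{lem:low}, and so it is onto. Thus $(H_n(\Omega X)/A_n)\otimes\FF_p=0$ for every $n$. Since $H_n(\Omega X)$ is finitely generated, $H_n(\Omega X)/A_n$ is finite of order prime to $p$.
\end{proof}

\section{Loop homology and decompositions of moment-angle complexes}
\label{sec:MAC}

\subsection{Two splittings}
Both splittings in this subsection are integral. The first is standard (see \cite[Section 8.4]{BP15}), and we record that it factors through the inclusion $\iota:\SK\to\DJ(\K)$.

\begin{lemma}
\label{lem:section}
There is a homotopy equivalence $\Omega\DJ(\K)\simeq\OZK\times(S^1)^m$, and $\Omega\iota$ has a right homotopy inverse.
\end{lemma}
\begin{proof}
The coordinatewise principal $(S^1)^m$-bundle $(S^\infty,S^1)^\K\to\DJ(\K)$ is classified by the inclusion $\DJ(\K)\to(\CC P^\infty)^m$. The map $z\mapsto(z,\sqrt{1-|z|^2})\in S^3$ is a homotopy equivalence of pairs $(D^2,S^1)\to(S^\infty,S^1)$, and its image lies over $\CC P^1$. We obtain a homotopy fibration
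\[\ZK\xrightarrow{\iota\circ\omega}\DJ(\K)\longrightarrow(\CC P^\infty)^m\]
for a map $\omega:\ZK\to\SK$. Let $t:(S^1)^m\to\Omega\SK$ be the loop product of the adjoints of the $m$ coordinate inclusions $S^2\to\SK$. The composite of $t$ with the map to $\Omega(\CC P^\infty)^m\simeq(S^1)^m$ is an isomorphism on $\pi_1$, and hence a homotopy equivalence. By the exact sequence of the fibration, the composite
\[\OZK\times(S^1)^m\xrightarrow{\Omega\omega\cdot t}\Omega\SK\xrightarrow{\Omega\iota}\Omega\DJ(\K)\]
is a homotopy equivalence. This proves both assertions.
\end{proof}

The second splitting is an iterated special case of \cite[Proposition 4.3]{PT19}. We include the proof.

\begin{lemma}
\label{lem:deletion}
There are $2$-connected suspensions $Y_1,\dots,Y_m$ such that $\OZK\simeq\prod_{i=1}^m\Omega Y_i$.
\end{lemma}
\begin{proof}
If $m=1$, then $\ZK$ is contractible. For $m\geq2$, let $\K'$ and $\L$ be the deletion and the link of the vertex $m$, both regarded as complexes on $[m-1]$ (the link may omit singletons). Then
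\[\ZK=(\Z_{\K'}\times S^1)\cup_{\Z_\L\times S^1}(\Z_\L\times D^2).\]
The projection $q:\ZK\to\Z_{\K'}$ onto the first $m-1$ coordinates has the section $z\mapsto(z,1)$. Hence $\OZK\simeq\Omega\Z_{\K'}\times\Omega Y_m$, where $Y_m$ is the homotopy fibre of $q$. This fibre is $2$-connected because $\ZK$ is \cite[Proposition 4.3.5]{BP15}.

Let $F$ be the homotopy fibre of the inclusion $\Z_\L\to\Z_{\K'}$. Taking homotopy fibres over a fixed base preserves homotopy pushouts \cite{Ma76}, so $Y_m$ is the homotopy pushout of the projections $S^1\leftarrow F\times S^1\to F$. Thus $Y_m\simeq F\ast S^1\simeq\Sigma^2F$. The result follows by induction on $m$.
\end{proof}

\subsection{A model for loop homology}
Let $C$ be the free associative ring on letters $x_I$ of degree $2|I|-1$, one for each non-empty face $I\in\K$, with differential
\begin{equation}
\label{eqn:d}
dx_I=\sum_{\varnothing\neq J\subsetneq I}x_Jx_{I\setminus J}.
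\end{equation}
The following description is known; see Zhuravleva \cite[Section 3]{Zh21}, and compare \cite{Dob09}.

\begin{lemma}
\label{lem:model}
For $\k=\ZZ$ or a field, $H_*(\Omega\SK;\k)\cong H(C\otimes\k)$ as graded algebras.
\end{lemma}
\begin{proof}
Model $S^2$ by the simplicial set $\Delta[2]/\partial\Delta[2]$, and $\SK$ by the corresponding simplicial subset of $(S^2)^m$. The normalised chain coalgebra $N(S^2)$ has basis $1,e$, with $e$ primitive of degree $2$. Let $e_I\in N(S^2)^{\otimes m}$ have $e$ in the positions in $I$ and $1$ elsewhere. The elements $e_I$, $I\in\K$, span a subcoalgebra $E$ with zero differential and coproduct $\Delta e_I=\sum_{J\subseteq I}e_J\otimes e_{I\setminus J}$. Its cobar construction is $C$.

The shuffle map is a map of differential coalgebras \cite[Section 17]{EM66}, and it sends $e_I$ to a fundamental cycle of $(S^2)^I$. Since $\SK$ has one cell of dimension $2|I|$ for each $I\in\K$, the shuffle map restricts to a quasi-isomorphism $E\to N(\SK)$. Both coalgebras are $\ZZ$-free and $1$-reduced, so this induces a quasi-isomorphism of cobar constructions with any coefficients. By Adams' theorem \cite{Ad56}, the homology of the cobar construction on $N(\SK)\otimes\k$ is the algebra $H_*(\Omega\SK;\k)$.
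\end{proof}

Give $x_I$ the \emph{multidegree} in $\ZZ_{\geq0}^m$ equal to the indicator vector of $I$. The differential preserves multidegrees, so $C=\bigoplus_\alpha C_\alpha$ as a complex. A multidegree $\alpha$ is \emph{squarefree} if $\alpha_i\leq1$ for all $i$. Let $\Csf$ be the sum of the $C_\alpha$ with $\alpha$ squarefree. It has finite rank, and is concentrated in degrees less than $2m$.

\subsection{Squarefree generators}
The next proposition is the main step. Its counterpart for Stanley--Reisner rings is due to Backelin and Roos \cite{BR86}. The change of basis in the proof is a form of Lazard elimination \cite[Ch.~II, \S2.9]{Bo89}.

\begin{proposition}
\label{prp:generation}
For any field $\k$, the algebra $H(C\otimes\k)$ is generated by $H(\Csf\otimes\k)$.
\end{proposition}
\begin{proof}
In this proof we write $C$ for $C\otimes\k$, and $[\ ,\ ]$ for the graded commutator. Fix $i\in[m]$, and call a letter $x_I$ \emph{marked} if $i\in I$. The words containing a marked letter span the subcomplex $C^+=\bigoplus_{\alpha_i\geq1}C_\alpha$. Let $V\subseteq C^+$ be the span of the commutators
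\begin{equation}
\label{eqn:comm}
v=[x_{J_1},[x_{J_2},\dots,[x_{J_r},x_I]\dots]],\qquad r\geq0,
\end{equation}
in which $x_I$ is marked and $x_{J_1},\dots,x_{J_r}$ are not.

We first show that $V$ is a subcomplex. All letters have odd degree, so pairing the terms $J$ and $I\setminus J$ in \eqref{eqn:d} writes $dx_I$ as a sum of commutators $[x_J,x_{I\setminus J}]$. If $x_I$ is marked, then each of these has exactly one marked letter, so $dx_I\in V$. If $x_J$ is unmarked, then $[x_J,V]\subseteq V$ by definition. Moreover $dx_J$ is a sum of commutators of unmarked letters, so $[dx_J,V]\subseteq V$ by the Jacobi identity. The formula $d[x_J,v]=[dx_J,v]-[x_J,dv]$ and induction on $r$ now give $dV\subseteq V$.

Next, we show that multiplication is an isomorphism of complexes
\begin{equation}
\label{eqn:iso}
V\otimes C\longrightarrow C^+.
\end{equation}
Each word in $C^+$ can be written uniquely as $x_{J_1}\cdots x_{J_r}x_Iw$, where $x_I$ is its first marked letter and $w$ is a possibly empty word. For $v$ as in \eqref{eqn:comm}, expanding the commutators gives
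\[vw=x_{J_1}\cdots x_{J_r}x_Iw+(\text{a combination of words whose first marked letter occurs earlier}).\]
In each degree, the products $vw$ are therefore obtained from the basis of words by a unitriangular matrix, so they form a basis of $C^+$. In particular the commutators \eqref{eqn:comm} form a basis of $V$, and \eqref{eqn:iso} is bijective. It is a chain map by the Leibniz rule.

By the K\"unneth theorem, multiplication $H(V)\otimes H(C)\to H(C^+)$ is an isomorphism. The complex $V$ is concentrated in multidegrees $\beta$ with $\beta_i=1$. Hence, if $\alpha_i\geq2$, every class of multidegree $\alpha$ is a sum of products of two classes of non-zero multidegree. Since $i$ was arbitrary, this holds whenever $\alpha$ is not squarefree, and the result follows by induction on $\alpha_1+\dots+\alpha_m$.
\end{proof}

\begin{corollary}
\label{cor:generation}
For any field $\k$, the algebra $H_*(\Omega\DJ(\K);\k)$ is generated in degrees less than $2m$.
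\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:section} and~\ref{lem:model}, it is a quotient algebra of $H(C\otimes\k)$. Apply Proposition~\ref{prp:generation}.
\end{proof}

\subsection{Torsion in loop homology}
Recall that, for a complex $B$ of free abelian groups, $H(B)$ has no $p$-torsion if and only if the reduction $H(B)\to H(B\otimes\FF_p)$ is onto.

\begin{proposition}
\label{prp:torsion}
The sets $\tau(\OZK)$ and $\tau(\Omega\DJ(\K))$ are equal. If $p$ belongs to them, then $H(\Csf)$ has $p$-torsion and $p\leq m^{m^m}$.
\end{proposition}
\begin{proof}
The equality follows from Lemma~\ref{lem:section}. Suppose that $H(\Csf)$ has no $p$-torsion. Then the image of the ring homomorphism $H(C)\to H(C\otimes\FF_p)$ contains $H(\Csf\otimes\FF_p)$, so this homomorphism is onto by Proposition~\ref{prp:generation}. Hence $H(C)\cong H_*(\Omega\SK)$ has no $p$-torsion, and by Lemma~\ref{lem:section}, neither does $H_*(\Omega\DJ(\K))$.

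It remains to bound the torsion in $H(C_\alpha)$ for squarefree $\alpha$, which we do by the usual estimate of minors. The words in $C_\alpha$ are ordered partitions of a subset of $[m]$, so there are at most $m^m$ of them. A word $w$ occurs in $dw'$ only if $w'$ is obtained by merging two adjacent blocks of $w$, and then its coefficient is $\pm1$. Thus each row of the matrix of $d:C_\alpha\to C_\alpha$ has fewer than $m$ non-zero entries, all equal to $\pm1$. It follows that every minor has absolute value at most $m^{m^m}$. If $H(C_\alpha)$ has $p$-torsion, then so does the cokernel of $d$, and by the Smith normal form $p$ divides a non-zero minor.
\end{proof}

\begin{remark}
Although we do not need it, the torsion primes of $H(\Csf)$ are exactly $\tau(\OZK)$. Indeed, $H_*(\Omega\DJ(\K))$ is the homology of the cobar construction on the face coalgebra of $\K$ \cite[Proposition 8.4.10]{BP15}, and $\Csf$ is the squarefree summand of that complex. So the set $P$ in Theorem~\ref{thm:main} can be read off from the Smith normal form of one finite matrix.
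\end{remark}

\subsection{The decomposition}
The final step uses the fact that a suspension $Y$ retracts off $\Sigma\Omega Y$, which is applied to the same fibres in \cite[Section 5]{SV25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prp:torsion}. For part (2), let $p\notin P$ be a prime. Then $p\notin\tau(\Omega\DJ(\K))$ and $2m\leq2p$. By Corollary~\ref{cor:generation} and Proposition~\ref{prp:spherical}, the Hurewicz homomorphism of $\Sigma\Omega\DJ(\K)$ is $p$-locally onto. This holds for every $p\notin P$. Hence, localised away from $P$, the reduced homology of $\Sigma\Omega\DJ(\K)$ is a free $\ZZ[1/P]$-module of finite type, all of whose homogeneous elements are spherical.

These properties pass to retracts. Each space $Y_i$ in Lemma~\ref{lem:deletion} is a suspension, so it retracts off $\Sigma\Omega Y_i$, which retracts off $\Sigma\Omega\DJ(\K)$ by Lemmas~\ref{lem:section} and~\ref{lem:deletion}. Localise away from $P$, and represent a basis of $\H_*(Y_i)$ by spheres. Whitehead's theorem shows that $Y_i$ is homotopy equivalent to a finite type wedge of spheres, of dimension at least $3$ since $Y_i$ is $2$-connected. By the Hilton--Milnor theorem \cite{Hi55}, each $\Omega Y_i$ is a finite type product of spaces $\Omega S^n$ with $n\geq3$. Lemmas~\ref{lem:deletion} and~\ref{lem:section} now give the two decompositions.

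Finally, the Hopf fibrations give $\Omega S^4\simeq S^3\times\Omega S^7$ and $\Omega S^8\simeq S^7\times\Omega S^{15}$, so both products lie in $\prod\mathcal{P}$.
\end{proof}

\begin{remark}
The numbers $D_n$ are determined by the Poincar\'e series of $H_*(\OZK;\mathbb{Q})$. They therefore agree with those computed in \cite[Corollary 3.22]{SV25}.
\end{remark}

\begin{thebibliography}{FHT01}

\bibitem[Ad56]{Ad56} J.~F.~Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[An89]{An89} D.~J.~Anick, \emph{An $R$-local Milnor--Moore theorem}, Adv. Math. \textbf{77} (1989), 116--136.

\bibitem[An92]{An92} D.~J.~Anick, \emph{Single loop space decompositions}, Trans. Amer. Math. Soc. \textbf{334} (1992), 929--940.

\bibitem[Ba82]{Ba82} J.~Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris S\'er. I \textbf{295} (1982), 607--610.

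\bibitem[BR86]{BR86} J.~Backelin and J.-E.~Roos, \emph{When is the double Yoneda Ext-algebra of a local Noetherian ring again Noetherian?}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. \textbf{1183}, Springer, 1986.

\bibitem[Be06]{Be06} A.~Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra \textbf{295} (2006), 211--230.

\bibitem[Bo89]{Bo89} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[BP15]{BP15} V.~M.~Buchstaber and T.~E.~Panov, \emph{Toric topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem[Do09]{Dob09} N.~Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

\bibitem[EM66]{EM66} S.~Eilenberg and J.~C.~Moore, \emph{Homology and fibrations I. Coalgebras, cotensor product and its derived functors}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

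\bibitem[FHT01]{FHT01} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

\bibitem[Hi55]{Hi55} P.~J.~Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem[HT21]{HT21} R.~Huang and S.~Theriault, \emph{Exponential growth in the rational homology of free loop spaces and in torsion homotopy groups}, arXiv:2105.04426.

\bibitem[Ma76]{Ma76} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. \textbf{28} (1976), 225--263.

\bibitem[PT19]{PT19} T.~Panov and S.~Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, Compos. Math. \textbf{155} (2019), 206--228.

\bibitem[Se53]{Se53} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\bibitem[St24]{St24} L.~Stanton, \emph{Loop space decompositions of moment-angle complexes associated to flag complexes}, Q. J. Math. \textbf{75} (2024).

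\bibitem[SV25]{SV25} L.~Stanton and F.~Vylegzhanin, \emph{Anick's conjecture for polyhedral products}, arXiv:2506.15573.

\bibitem[Zh21]{Zh21} E.~Zhuravleva, \emph{Adams--Hilton models and higher Whitehead brackets for polyhedral products}, arXiv:2112.10013.

\end{thebibliography}

\end{document}
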